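\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\law}{\operatorname{law}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Coupling and gradient estimates of L\'evy processes\\
via a weighted integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Schilling, Sztonyk and Wang which
bound the coupling rate of a L\'evy process, and the gradient of its
semigroup, in terms of the symbol. We cut the process into a fixed number
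of increments and integrate by parts once, giving the largest weight to the
smallest increment. The symbol is never differentiated, and no decay
estimate for a density is needed. The proof of the coupling estimate does
not use the L\'evy measure and applies to random walks as well.
\end{abstract}

\noindent\emph{Keywords:} coupling; gradient estimates; integration by
parts; L\'evy process; symbol.

\section{Introduction and main results}

Consider a L\'evy process $X_t$ on $\R^d$ with $X_0=0$. Its symbol $\Phi$ is
defined by $\E e^{i\xi\cdot X_t}=e^{-t\Phi(\xi)}$. We only need the real part
\[
  \psi(\xi):=\Re\Phi(\xi)
  =\tfrac12\,\xi\cdot Q\xi+\int_{z\ne0}\bigl(1-\cos(\xi\cdot z)\bigr)\,\nu(dz),
\]
where $Q$ is the Gaussian covariance and $\nu$ is the L\'evy measure. The
function $\psi$ is continuous and nonnegative, and $\psi(0)=0$. Schilling,
Sztonyk and Wang \cite{SSW} showed that its behaviour near zero governs how
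fast the process forgets its starting point, and that its behaviour near
infinity governs the smoothing effect of the semigroup at small times. The
aim of this note is a simpler proof of their results.

Write $P_t(x,\cdot)=\law(x+X_t)$, and let
$\|\mu\|_{\var}=\sup_{\|u\|_\infty\le1}|\int u\,d\mu|$ be the total variation
norm. The process has the \emph{coupling property} if two copies of it, with
arbitrary initial laws, can be constructed so that they meet almost surely.
This property is equivalent to
\begin{equation}\label{eq:coupling}
  \lim_{t\to\infty}\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}=0,
  \qquad x,y\in\R^d;
\end{equation}
see \cite{Li} and the proof of \cite[Theorem 4.1]{SW}. The problem is to
prove \eqref{eq:coupling} and to find its rate. We do so under the
Hartman--Wintner condition \cite{HW}
\begin{equation}\label{eq:HW}
  \liminf_{|\xi|\to\infty}\frac{\psi(\xi)}{\log(1+|\xi|)}>0.
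\end{equation}
Below, $\asymp$ means that the ratio of the two sides stays between two
positive constants.

\begin{theorem}\label{th:coupling}
Assume \eqref{eq:HW}. Let $f$ be continuous and strictly increasing near
zero, with
\[
  \psi(\xi)\asymp f(|\xi|)\quad\text{as }|\xi|\to0,
  \qquad
  \limsup_{s\to0}\frac{f^{-1}(2s)}{f^{-1}(s)}<\infty.
\]
Then there are $c,t_1>0$ such that
\begin{equation}\label{eq:main}
  \|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le c\,|x-y|\,f^{-1}(1/t),
  \qquad x,y\in\R^d,\ t\ge t_1.
\end{equation}
In particular, $X_t$ has the coupling property.
\end{theorem}

\begin{remark}
(1) This is \cite[Theorem 1.1]{SSW}. There the lower limit in \eqref{eq:HW}
is required to exceed $d/t_0$ for some $t_0>0$, which is the same condition.
It is also assumed there that the process is of pure jump type, that $f$ is
differentiable near zero and that $\liminf_{r\to0}f(r)|\log r|<\infty$. We
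use none of these three assumptions.

(2) The factor $|x-y|$ is missing from the printed statement of
\cite[Theorem 1.1]{SSW}, but \eqref{eq:main} is the estimate proved there;
see \cite[Theorem 3.1]{SSW}. Some dependence on $x-y$ is unavoidable, since
for fixed $t$ the left side tends to $2$ as $|x-y|\to\infty$.
\end{remark}

The second result concerns the semigroup $P_tu(x)=\E u(x+X_t)$ on the space
$B_b(\R^d)$ of bounded Borel functions. For a function $v$ we put
$|\nabla v(x)|=\limsup_{y\to x}|v(y)-v(x)|/|y-x|$. The next statement
contains \cite[Theorem 1.3]{SSW}.

\begin{theorem}\label{th:gradient}
Let $f$ be continuous, strictly increasing and unbounded near infinity, with
\[
  \psi(\xi)\asymp f(|\xi|)\quad\text{as }|\xi|\to\infty,
  \qquad
  \limsup_{s\to\infty}\frac{f^{-1}(2s)}{f^{-1}(s)}<\infty.
\]
Then there is $c>0$ such that, for all sufficiently small $t>0$,
\begin{equation}\label{eq:grad}
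  \|\nabla P_tu\|_\infty\le c\,\|u\|_\infty\,f^{-1}(1/t),
  \qquad u\in B_b(\R^d).
\end{equation}
If instead the hypotheses of Theorem~\ref{th:coupling} are satisfied, then
\eqref{eq:grad} holds for all sufficiently large~$t$.
\end{theorem}

Both rates are sharp; see Remark~\ref{rem:sharp}. Our proof of
Theorem~\ref{th:coupling} makes no use of infinite divisibility, so it also
covers the following situation.

\begin{example}\label{ex:walk}
Let $X_t$, $t=0,1,2,\dots$, be a random walk on $\R^d$ whose steps have
characteristic function $\chi$. Suppose that
$|\chi(\xi)|=O(|\xi|^{-\varepsilon})$ at infinity for some $\varepsilon>0$,
and that $1-|\chi(\xi)|\asymp f(|\xi|)$ near zero, with $f$ as in
Theorem~\ref{th:coupling}. Then \eqref{eq:main} holds for all large
integers~$t$.
\end{example}

Earlier estimates of this kind \cite{BSW,Wang} assumed an absolutely
continuous lower bound for $\nu$. The proof in \cite{SSW} removes the jumps
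above a level depending on $t$, compares the moments and the tail of the
rescaled L\'evy measure with the symbol, and then shows that the gradient of
the remaining density decays in space. The last step takes $d+1$ derivatives
of the characteristic function by Fa\`a di Bruno's formula. The same
decomposition underlies the pointwise bounds of Kaleta and Sztonyk \cite{KaS}.
For small times, Knopova \cite[Lemma 2]{Kn} obtains the decay more quickly, by
continuing the truncated symbol analytically and shifting the contour of
integration. Her argument still needs the time-dependent truncation and the
estimates of the L\'evy measure.

We dispense with this truncation, with the estimates of the L\'evy measure
and with the decay estimate. A derivative of a function of a sum can be
shared among the summands with any weights that add up to one. If the weights
favour the summand closest to the origin, then a distant summand matters only
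when all the others are distant too. With enough summands, a moment of
arbitrarily small order makes this sufficiently unlikely, and such a moment
can be read off from $\psi$. The price is that we obtain no pointwise
information on the densities far from the origin.

Sharing a derivative among summands goes back to Stam \cite{Stam} and Blachman
\cite{Bl}. Weights depending on the summands appear in the variational formula
for Fisher information \cite{BBN,ABBN} and in the finite-dimensional Malliavin
calculus of Bally and Cl\'ement \cite{BC}. The closest result on sums that we
know is due to Bobkov, Chistyakov and G\"otze \cite[Theorem 1.3]{BCG}: for a
law on $\R$ with finite variance, some convolution power has a density with
integrable derivative if and only if the characteristic function decays
polynomially. Their bounds use derivatives of the characteristic function.
Our contribution is a choice of weights for which any fractional moment is
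enough, together with its application to the theorems above.

Section~\ref{sec:sums} contains the integration by parts and the resulting
criterion in terms of $\psi$. In Section~\ref{sec:proofs} we check this
criterion in the settings of the two theorems and the example.

\section{Translates of sums of independent random vectors}\label{sec:sums}

For a random vector $Y$ in $\R^d$, set
\[
  L(Y)=\sup_{h\ne0}\frac{\|\law(Y+h)-\law(Y)\|_{\var}}{|h|}.
\]
For $\rho>0$, $m\in\R^d$ and $Z$ independent of $Y$, we have
\begin{equation}\label{eq:L}
  L(\rho Y+m)=L(Y)/\rho,\qquad L(Y+Z)\le L(Y).
\end{equation}
The inequality holds because convolution with a probability measure does not
increase the total variation norm.

\begin{proposition}\label{pr:sum}
Let $n\ge d$, and let $Y_0,\dots,Y_n$ be independent with a common density
$p\in C^1(\R^d)$ such that $p\le K$ and $|\nabla p|\le K$. Then
\[
  L(Y_0+\dots+Y_n)\le C_d\,K\,\bigl(1+\E|Y_0|^{2d/n}\bigr)^n,
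\]
where $C_d$ depends only on $d$.
\end{proposition}

\begin{proof}
The function $g(y)=(1+|y|^2)^{-d}$ is integrable and satisfies
$|\nabla g|\le d\,g$. Put
\[
  T=\sum_{j=1}^nY_j,\qquad S=Y_0+T,\qquad G=\sum_{j=1}^ng(Y_j),\qquad
  w(y)=\frac{g(y)}{g(y)+G}.
\]
Let $u\in C_c^1(\R^d)$. The weights $g(Y_j)/(g(Y_0)+G)$, $0\le j\le n$, add up
to one. We use the symmetry between the $Y_j$, and then integrate by parts
with $Y_1,\dots,Y_n$ fixed:
\[
  \E\nabla u(S)=(n+1)\,\E\bigl[w(Y_0)\nabla u(S)\bigr]
  =-(n+1)\,\E\int u(y+T)\,\nabla(wp)(y)\,dy.
\]
Since $w\le g/G$ and $|\nabla w|=G|\nabla g|/(g+G)^2\le d\,g/G$, we have
$|\nabla(wp)|\le(d+1)Kg/G$. As $n+1\le2n$, this gives
\begin{equation}\label{eq:ibp}
  |\E\nabla u(S)|\le C_d\,K\,\|u\|_\infty\,\E[n/G],
  \qquad C_d=2(d+1)\int g(y)\,dy.
\end{equation}
By the inequality between arithmetic and geometric means, independence, and
$d/n\le1$,
\[
  \E[n/G]\le\E\prod_{j=1}^ng(Y_j)^{-1/n}
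  =\bigl(\E(1+|Y_0|^2)^{d/n}\bigr)^n
  \le\bigl(1+\E|Y_0|^{2d/n}\bigr)^n.
\]
Finally, $\E u(S+h)-\E u(S)=\int_0^1h\cdot\E\nabla u(S+sh)\,ds$. Apply
\eqref{eq:ibp} to $u(\cdot+sh)$ and take the supremum over $u\in C_c^1(\R^d)$
with $\|u\|_\infty\le1$. These functions determine the total variation norm,
so the claim follows.
\end{proof}

For the increments of a L\'evy process, both the bounds on $p$ and the moment
can be expressed through $\psi$.

\begin{proposition}\label{pr:criterion}
Let $\gamma\in(0,1]$, $K>0$ and $N=\lfloor2d/\gamma\rfloor+2$. If $t,\rho>0$
satisfy
\begin{gather}
  t\psi(\rho\xi)\le K|\xi|^\gamma\quad\text{for }|\xi|\le1,\label{eq:low}\\
  \int_{|\xi|>1}|\xi|\,e^{-t\psi(\rho\xi)}\,d\xi\le K,\label{eq:high}
\end{gather}
then $L(X_{Nt})\le C\rho$, where $C$ depends only on $d$, $\gamma$ and $K$.
\end{proposition}

\begin{proof}
Let $n=N-1$ and $a=2d/n$, so that $n\ge d$ and $0<a<\gamma$. The vectors
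$Y_j=\rho(X_{(j+1)t}-X_{jt})$, $0\le j\le n$, are independent and identically
distributed, and their characteristic function has modulus
$e^{-t\psi(\rho\xi)}$. By \eqref{eq:high} and Fourier inversion, they have a
density $p\in C^1(\R^d)$, with $p$ and $|\nabla p|$ bounded in terms of $d$
and $K$.

For the moment we use the classical identity (cf.\ \cite{vBE})
\[
  |y|^a=c_{a,d}\int\bigl(1-\cos(\xi\cdot y)\bigr)\,|\xi|^{-d-a}\,d\xi .
\]
It holds because the integral is finite, rotation invariant and homogeneous of
degree $a$ in $y$. Tonelli's theorem and \eqref{eq:low} yield
\begin{align*}
  \E|Y_0-Y_1|^a
  &=c_{a,d}\int\bigl(1-e^{-2t\psi(\rho\xi)}\bigr)\,|\xi|^{-d-a}\,d\xi\\
  &\le c_{a,d}\biggl(2K\int_{|\xi|\le1}|\xi|^{\gamma-d-a}\,d\xi
     +\int_{|\xi|>1}|\xi|^{-d-a}\,d\xi\biggr)=:M<\infty.
\end{align*}
Conditioning on $Y_1$, we find $m\in\R^d$ with $\E|Y_0-m|^a\le M$. Now apply
Proposition~\ref{pr:sum} to the vectors $Y_j-m$, whose sum is
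$\rho X_{Nt}-Nm$, and use \eqref{eq:L}.
\end{proof}

\section{Proofs of the main theorems and further remarks}\label{sec:proofs}

We begin with a step common to both theorems. Let $I=(0,\delta]$ with $\delta$
small in the large-time case, and $I=[\delta,\infty)$ with $\delta$ large in
the small-time case. Note that $f(0+)=0$ in the first case, since $\psi$ is
continuous and $\psi(0)=0$. By the hypotheses, we can choose $\delta$,
$c_1,c_2>0$ and $\gamma\in(0,1]$ so that $f$ is positive, continuous and
strictly increasing on $I$, and
\[
  c_1f(|\eta|)\le\psi(\eta)\le c_2f(|\eta|)\quad(|\eta|\in I),
  \qquad
  f^{-1}(2s)\le2^{1/\gamma}f^{-1}(s)\quad(s\in f(I)).
\]
We iterate the last inequality, as in \cite{SSW}. If $r\le R$ lie in $I$ and
$k\ge0$ is the integer with $2^k\le f(R)/f(r)<2^{k+1}$, then
$R\le f^{-1}(2^{k+1}f(r))\le2^{(k+1)/\gamma}r$. Hence
\begin{equation}\label{eq:scaling}
  (R/r)^\gamma\le2f(R)/f(r),\qquad r,R\in I,\ r\le R.
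\end{equation}

From now on $\rho=f^{-1}(1/t)$, where $t$ is so large, respectively so small,
that $\rho\in I$. Since $tf(\rho)=1$, we see from \eqref{eq:scaling} that,
whenever $\rho|\xi|\in I$,
\begin{equation}\label{eq:two}
  t\psi(\rho\xi)\le2c_2|\xi|^\gamma\quad\text{if }|\xi|\le1,
  \qquad
  t\psi(\rho\xi)\ge\tfrac12c_1|\xi|^\gamma\quad\text{if }|\xi|\ge1.
\end{equation}
Thus the frequencies with $\rho|\xi|\in I$ satisfy \eqref{eq:low} and
contribute a bounded amount to \eqref{eq:high}, uniformly in $t$. Once the
same is known for the remaining frequencies, Proposition~\ref{pr:criterion}
and \eqref{eq:scaling} give
$L(X_{Nt})\le Cf^{-1}(1/t)\le C(2N)^{1/\gamma}f^{-1}(1/(Nt))$. Renaming $Nt$
as $t$, we then have
\begin{equation}\label{eq:goal}
  L(X_t)\le c\,f^{-1}(1/t)
\end{equation}
for all large, respectively all small, $t$. Below, $C$ denotes constants which
do not depend on $t$ or $\xi$.

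\begin{proof}[Proof of Theorem~\ref{th:coupling}]
Here $I=(0,\delta]$, and only the part of \eqref{eq:high} with
$\rho|\xi|>\delta$ remains. The function $\psi$ has no zero $\eta\ne0$.
Otherwise $e^{i\eta\cdot X_1}$ would be almost surely constant, so that
$\psi(k\eta)=0$ for all integers $k$, contrary to \eqref{eq:HW}. By
\eqref{eq:HW} and continuity, there is therefore $b>0$ with
$\psi(\eta)\ge b\log(1+|\eta|)$ for all $|\eta|\ge\delta$. For $bt\ge d+2$ we
obtain
\[
  \int_{\rho|\xi|>\delta}|\xi|\,e^{-t\psi(\rho\xi)}\,d\xi
  \le\rho^{-d-1}\int_{|\eta|>\delta}(1+|\eta|)^{1-bt}\,d\eta
  \le C\rho^{-d-1}(1+\delta)^{-bt}.
\]
This is bounded as $t\to\infty$, because $(\delta/\rho)^\gamma\le2tf(\delta)$
by \eqref{eq:scaling}. Hence \eqref{eq:goal} holds for large $t$, and this is
\eqref{eq:main}. Since $f^{-1}(1/t)\to0$, we also get \eqref{eq:coupling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gradient}]
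We have $\|\nabla P_tu\|_\infty\le L(X_t)\|u\|_\infty$, so it is enough to
prove \eqref{eq:goal}. For large $t$ this has just been done.

For small $t$, we may assume that $X_t$ has no jumps larger than $1$. Indeed,
these jumps form an independent compound Poisson summand, and by \eqref{eq:L}
removing it can only increase $L(X_t)$. The removal changes $\psi$ by a bounded
function, so $\psi(\xi)\asymp f(|\xi|)$ at infinity is preserved. We now have
$\psi(\eta)\le C|\eta|^2$, and we choose $I=[\delta,\infty)$ and the constants
above for this process. Only the part of \eqref{eq:low} with
$\rho|\xi|<\delta$ remains. There, by \eqref{eq:scaling} with $r=\delta$ and
$R=\rho$,
\[
  t\psi(\rho\xi)\le Ct(\rho|\xi|)^2
  \le C\delta^2\,t\,(\rho/\delta)^\gamma|\xi|^\gamma
  \le\frac{2C\delta^2}{f(\delta)}\,|\xi|^\gamma .
\]
Hence \eqref{eq:goal} holds for small $t$.
\end{proof}

\begin{remark}\label{rem:sharp}
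Take $u(x)=\cos(\eta\cdot x)$ with $|\eta|=f^{-1}(1/t)$. Then
$\|\nabla P_tu\|_\infty=|\eta|e^{-t\psi(\eta)}$, and $t\psi(\eta)$ is bounded
in the relevant range of $t$. So $L(X_t)\asymp f^{-1}(1/t)$ in that range, for
every process covered by either theorem.
\end{remark}

\begin{remark}
The argument also gives the integral criteria
\cite[Theorems 3.1 and 3.2]{SSW}. Assume \eqref{eq:HW}, put
$f(r)=\sup_{|\eta|\le r}\psi(\eta)$ and $f^{-1}(s)=\min\{r:f(r)=s\}$, and
suppose that
\[
  \int|\eta|^{d+2}e^{-t\psi(\eta)}\,d\eta\le C\bigl(f^{-1}(1/t)\bigr)^{2d+2}
\]
for all large, or for all small, $t$. The substitution $\eta=\rho\xi$ gives
\eqref{eq:high}. Restricting the integral to $|\eta|\le f^{-1}(2/t)$, where
$t\psi\le2$, gives $f^{-1}(2/t)\le Cf^{-1}(1/t)$, and \eqref{eq:scaling}
follows as before. Our proof of \eqref{eq:low} used only the upper bound in
the comparison of $\psi$ with $f$, so it still applies. For small $t$,
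removing the large jumps decreases $\psi$ and multiplies the integral in
\eqref{eq:high} by at most $e^{2t\nu(\{|z|>1\})}$. Therefore \eqref{eq:goal}
holds for all large, respectively all small, $t$.
\end{remark}

\begin{proof}[Proof of Example~\ref{ex:walk}]
The function $\psi=-\log|\chi|$ is continuous with values in $[0,\infty]$. It
satisfies \eqref{eq:HW}, and $\psi(\xi)\asymp f(|\xi|)$ near zero. The proofs
of Proposition~\ref{pr:criterion} and Theorem~\ref{th:coupling} use only these
facts, the independence and stationarity of the increments, and the formula
$|\E e^{i\xi\cdot X_t}|=e^{-t\psi(\xi)}$. They therefore give
$L(X_{Nk})\le Cf^{-1}(1/k)$ for large integers $k$. For a large integer $t$,
take $k=\lfloor t/N\rfloor\ge t/(2N)$. By \eqref{eq:L} and \eqref{eq:scaling},
\[
  L(X_t)\le L(X_{Nk})\le C(4N)^{1/\gamma}f^{-1}(1/t).\qedhere
\]
\end{proof}

\end{document}
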